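\documentclass[12pt]{amsart}
\usepackage[utf8]{inputenc}
\usepackage[margin=3cm]{geometry}
\usepackage{amsmath,amssymb}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}

\newcommand{\QQ}{\mathbb{Q}}
\newcommand{\NN}{\mathbb{N}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\sg}{\mathfrak{S}}
\newcommand{\BB}{\mathcal{B}}
\newcommand{\alg}[1]{\QQ\mathcal{A}(#1)}
\DeclareMathOperator{\Sym}{Sym}
\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\Cyc}{Cyc}
\DeclareMathOperator{\acl}{acl}
\DeclareMathOperator{\Group}{Group}

\title[Classification of $P$-oligomorphic groups: a short proof]
{A short proof of the classification of $P$-oligomorphic groups}
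\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
A permutation group of a denumerable set is \textbf{$P$-oligomorphic} if it has
polynomially many orbits on $n$-subsets. Falque and Thi\'ery classified the
closed such groups by finite permutation groups with decorated blocks. They
deduced that the orbit algebra is finitely generated and Cohen-Macaulay, which
settled a conjecture of Cameron and a question of Macpherson.

We give a short proof of the whole classification and of these consequences.
Three counting arguments produce the blocks and superblocks of the group. One
application of Ramsey's theorem shows that the superblocks can be moved
independently, and the computation of a normalizer finishes the proof.

Macpherson's theorem on the growth of primitive groups, on which the original
proof rests, is not used; its polynomial case is a by-product. Besides
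textbook facts, we only assume Cameron's list of the five closed highly
homogeneous groups, in terms of which the classification is stated.
\end{abstract}

\maketitle

\section{Introduction}

\subsection{Permutation groups with polynomial profile}

The \textbf{profile} $\varphi_G(n)$ of a permutation group $G$ of a denumerable
set $E$ is the number of its orbits on the $n$-subsets of $E$. The groups with
profile $1$ are called \textbf{highly homogeneous}, and Cameron
\cite{Cameron76} proved that just five of them are closed. Next come the
\textbf{$P$-oligomorphic} groups, whose profile has a polynomial upper bound.
Cameron conjectured that such a profile satisfies $\varphi_G(n)\sim an^k$
\cite{Cameron90}. Macpherson \cite{MacGrowth} asked whether the orbit algebra
of $G$, a graded algebra with Hilbert function $\varphi_G$, must then be
finitely generated. Falque and Thi\'ery \cite{FT} answered both questions
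positively by classifying the closed $P$-oligomorphic groups.

\subsection{Main results}

We prove their classification anew (Theorem~\ref{thm.classification}). Up to
isomorphism, closed $P$-oligomorphic groups correspond bijectively to finite
permutation groups with decorated blocks. The group attached to such data is a
product $KF$, where $F$ is finite and acts diagonally, and $K$ is a direct
product of copies of $\Aut(\QQ)$, of $\Aut(\QQ/\ZZ)$, and of wreath products
$H\wr\sg_\infty$ with $H$ finite. We also recover the description of the orbit
algebra by invariants of a finite group, the Cohen-Macaulay property and the
asymptotics of the profile (Theorem~\ref{thm.algebra} and
Corollary~\ref{cor.CM}).

The proof in \cite{FT} finds the superblocks of $G$ in a lattice of block
systems, as primitive pieces. It needs Macpherson's difficult theorem
\cite{MacOrbits} to see that they are highly homogeneous. It then studies how
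the pieces are synchronized, by means of towers and subdirect products.

We \emph{define} the superblocks by a homogeneity property instead: two blocks
lie in the same superblock when replacing one by the other never changes the
orbit of a finite set of blocks. What has to be proved is now that there are
finitely many superblocks, and this is a direct count. The definition involves
the blocks outside a superblock as well as those inside. It therefore also
shows that a superblock can be moved while everything else stays fixed, and no
analysis of synchronizations is needed.

\subsection{Connections with earlier work}

The statements of the main results, and the notions of superblock, decorated
block and diagonal action, are due to Falque and Thi\'ery. No result of
\cite{FT} is assumed, but we reuse three of its arguments: the count in
Proposition~\ref{prop.ordered}, the passage to the limit in
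Lemma~\ref{lem.local}, and the triangularity in Theorem~\ref{thm.algebra}. The
finite covers of $\sg_\infty$ that occur in Section~\ref{ss.symmetric} were also
described by Lachlan \cite{Lachlan} and by Bodirsky and Bodor \cite{BB}. The
latter obtain maximal finite blocks from algebraic closure, as we do.

Our superblocks are monomorphic components in the sense of Pouzet and Thi\'ery
\cite{PT}, who bound profiles from below through the sizes of these components.
The equivalence relation that defines them comes from Oudrar and Pouzet
\cite{OP}. Duplicating points in the absence of algebraicity is a known
technique; see Ackerman, Freer and Patel \cite{AFP}.

Simon \cite{Simon} and Braunfeld \cite{Braunfeld} showed by model theory that
far weaker bounds on the profile already restrict the structure severely.
Building on their work and on \cite{Lachlan}, Bodor \cite{Bodor} extended the
classification up to growth about $2^n$. These results are stronger than ours,
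and their proofs are much longer. Our argument is specific to polynomial growth.

\subsection{Structure of the paper}

Section~\ref{s.prelim} collects notation and the results that we quote.
Blocks and superblocks are constructed in Section~\ref{s.blocks}. In
Section~\ref{s.single} we attach to each superblock a subgroup of $G$ that moves
nothing else. The classification follows in Section~\ref{s.classification}, and
Section~\ref{s.algebra} treats the orbit algebra.

\section{Preliminaries}\label{s.prelim}

\subsection{Profile, orbit algebra and algebraic closure}

Let $G$ be a permutation group of a denumerable set $E$. Isomorphisms are always
isomorphisms of permutation groups, and $\Sym(E)$ carries the topology of
pointwise convergence. We write $X\simeq X'$ when two sets lie in the same
$G$-orbit, and $G_A$ for the pointwise stabilizer of $A\subseteq E$. Put
$\Phi_G(n)=\varphi_G(0)+\dots+\varphi_G(n)$. Thus $G$ is $P$-oligomorphic if and
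only if $\Phi_G$ is finite and $\Phi_G(n)=O(n^d)$ for some $d$.

Multiply two finite subsets of $E$ by taking their union if they are disjoint,
and $0$ otherwise. The formal sums of the $G$-orbits of finite subsets then
span a graded $\QQ$-algebra, the \textbf{orbit algebra} $\alg G$
\cite{Cameron90}. A group and its closure have the same orbits on finite sets,
and so the same profile and orbit algebra.

\begin{lemma}\label{lem.stab}
If $G$ is $P$-oligomorphic and $A\subseteq E$ is finite, then $G_A$ is
$P$-oligomorphic.
\end{lemma}

\begin{proof}
List $A$ as a tuple $a$. The $G_A$-orbit of $X$ is determined by $X\cap A$ and
the $G$-orbit of the pair $(a,X\cup A)$. Each $G$-orbit of $m$-sets gives rise
to at most $m^{|A|}$ orbits of such pairs. Hence
$\Phi_{G_A}(n)\le 2^{|A|}(n+|A|)^{|A|}\,\Phi_G(n+|A|)$.
\end{proof}

For $G$ and $A$ as in the lemma, the \textbf{algebraic closure} $\acl(A)$ is the
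union of the finite orbits of $G_A$ on $E$. It is a finite set, since $G_A$ has
finitely many orbits. It contains $A$ and increases with $A$. We have
$\acl(\acl(A))=\acl(A)$, since $G_{\acl(A)}$ has finite index in $G_A$. The
\textbf{kernel} of $G$ is $\ker G=\acl(\emptyset)$.

\subsection{Three classical results}

Write $\sg_\infty=\Sym(\QQ)$. Let $\Aut(\QQ)$ be the group of the usual order of
$\QQ$. Let $\Cyc(\QQ)$ be the group of the circular order that it induces; this
is isomorphic to the group $\Aut(\QQ/\ZZ)$ of the rational circle. Both are
normalized by the reflection $q\mapsto-q$.

\begin{theorem}[Cameron \cite{Cameron76}; see {\cite[Section 3.4]{Cameron90}}]
\label{thm.cameron}
A closed highly homogeneous group of a denumerable set is isomorphic to
$\sg_\infty$, $\Aut(\QQ)$ or $\Cyc(\QQ)$, or to the extension of one of the last
two by the reflection.
\end{theorem}

In the four groups other than $\sg_\infty$, the setwise stabilizer of an $n$-set
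induces on it only rotations and reflections, hence at most $2n$ permutations.

\begin{lemma}[Neumann's separation lemma \cite{Neumann}]\label{lem.neumann}
If $S$ and $Y$ are finite subsets of $E$ and every point of $S$ has an infinite
$G$-orbit, then $gS\cap Y=\emptyset$ for some $g\in G$.
\end{lemma}

Ramsey's theorem says that if the $n$-subsets of an infinite set are colored
with finitely many colors, then some infinite subset has all its $n$-subsets of
one color. We also use its product form.

\begin{lemma}\label{lem.ramsey}
Let $I_1,\dots,I_w$ be disjoint infinite sets. Color the finite subsets of their
union, with finitely many colors in each cardinality. For every $N$ there are
$N$-subsets $J_i\subseteq I_i$ such that the color of
$X\subseteq J_1\cup\dots\cup J_w$ depends only on the tuple $(|X\cap J_i|)_i$.
\end{lemma}

\begin{proof}
Choose distinct $y_{i,t}\in I_i$ for $t\in\NN$. For $s\le wN$, attach to
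$t_1<\dots<t_s$ the list of the colors of the sets
$\{y_{i_1,t_1},\dots,y_{i_s,t_s}\}$, over all $i_1,\dots,i_s$. By Ramsey's
theorem there are $wN$ indices among which this list depends only on $s$. Cut
them into consecutive groups $T_1<\dots<T_w$ of size $N$, and take
$J_i=\{y_{i,t}\mid t\in T_i\}$.
\end{proof}

\subsection{Basic groups}

For a permutation group $H$ of a finite nonempty set $B$, the wreath product
$H\wr\sg_\infty$ consists of the maps $(b,q)\mapsto(h_q(b),\sigma(q))$ of
$B\times\QQ$, with all $h_q\in H$ and $\sigma\in\sg_\infty$. We call these
groups, together with $\Aut(\QQ)$ and $\Cyc(\QQ)$, the \textbf{basic groups}.
They are closed.

\begin{lemma}\label{lem.basic}
A basic group has no proper closed subgroup of finite index.
\end{lemma}

\begin{proof}
Let $N$ be a closed subgroup of finite index of a basic group $L$. Intersecting
its conjugates, we may assume that $N$ is normal. It is open, so it contains
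$L_A$ for some finite $A$, and then $L_{gA}$ for all $g\in L$.

If $L=H\wr\sg_\infty$, each element of finite support lies in some $L_{gA}$.
These elements are dense, so $N=L$. For $\Aut(\QQ)$, argue likewise with the
elements of bounded support. Finally, the point stabilizers of $\Cyc(\QQ)$ are
copies of $\Aut(\QQ)$. They therefore lie in $N$, and they generate $\Cyc(\QQ)$.
\end{proof}

\section{Blocks and superblocks}\label{s.blocks}

In this section $G$ is $P$-oligomorphic, and need not be closed. We count orbits
three times, always in the same way. Finite sets are given partitions that
are compatible with the action of $G$, and we build many sets whose parts have
different sizes.

\subsection{The finite blocks}

For $x\in E$, put $x^*=\acl(x)\setminus\ker G$.

\begin{lemma}\label{lem.symmetry}
If $b\in a^*$, then $a\in\acl(b)$.
\end{lemma}

\begin{proof}
Suppose not. Then the $G_b$-orbit $I$ of $a$ is infinite, and every $x\in I$
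satisfies $b\in x^*$ and $|x^*|=|a^*|$. So we may choose a set $S\ni b$ that is
maximal subject to $I_S=\{x\in I\mid S\subseteq x^*\}$ being infinite. By
maximality, a point outside $S$ belongs to $x^*$ for only finitely many
$x\in I_S$.

Let $Y\subseteq E$ be finite. As $S$ is finite and misses the kernel,
Lemma~\ref{lem.neumann} gives $g\in G$ with $S\cap g^{-1}Y=\emptyset$. Then $x^*$
misses $g^{-1}Y$ for all but finitely many $x\in I_S$. Applying $g$, we get
infinitely many points $y$ whose sets $y^*$ all contain $gb$ and all miss $Y$.

Define a $G$-invariant graph on $E$ by joining $x$ and $y$ when
$x^*\cap y^*\neq\emptyset$. We have just shown that any finite set $X$ of
vertices can be extended by a clique of any size with no edge to $X$: take
$Y=\bigcup_{x\in X}x^*$. So every finite disjoint union of cliques is an induced
subgraph. Thus $\varphi_G(n)$ is at least the number of partitions of $n$, which
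is not bounded by a polynomial.
\end{proof}

Consequently $y\in x^*$ implies $y^*=x^*$. The sets $x^*$, for $x\notin\ker G$,
therefore form a $G$-invariant partition $\BB$ of $E\setminus\ker G$. We call
its parts the \textbf{blocks} of $G$. Their sizes are bounded, as $G$ has
finitely many orbits on $E$.

\begin{lemma}\label{lem.trivial}
For finite $A\subseteq E$, the set $\acl(A)$ is the union of the kernel and the
blocks that meet $A$.
\end{lemma}

\begin{proof}
By Lemma~\ref{lem.stab}, we may apply Lemma~\ref{lem.symmetry} to each $G_A$.
It then says that $b\in\acl(A\cup\{a\})\setminus\acl(A)$ implies
$a\in\acl(A\cup\{b\})$. This is the exchange axiom, so $\acl$ is the closure
operator of a $G$-invariant matroid on $E$. Its loops are the points of the
kernel. Our claim is that no circuit has more than two elements.

Suppose that a circuit $Z$ has at least three. Make each finite set $X$ into a
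graph by joining two points when they belong to a common circuit contained in
$X$. The multiset of the sizes of the connected components depends only on the
orbit of $X$. Take distinct $a,b\in Z$. Since $b\notin\acl(a)$, the circuit $Z$
has infinitely many images under $G_a$. Finite unions of these images give
arbitrarily large connected sets without loops.

Next, let $X$ and $X'$ be finite sets without loops, and let $x_1,\dots,x_s$ be
a basis of $X'$. For $i=1,\dots,s$ in turn, move $X'$ by an element fixing
$x_1,\dots,x_{i-1}$, so that $x_i$ lands outside the finite set
$\acl(X\cup\{x_1,\dots,x_{i-1}\})$. This is possible because
$x_i\notin\acl(\{x_1,\dots,x_{i-1}\})$. Afterwards the rank of $X\cup X'$ is the
sum of the two ranks. Hence $X$ and $X'$ are disjoint, and each circuit in
$X\cup X'$ lies in one of them.

Fix $k$ connected sets without loops, of distinct sizes. By the last paragraph
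there is a set whose components are copies of these, each taken any prescribed
number of times from $0$ to $N$. This gives $(N+1)^k$ orbits of sets of size
$O(N)$. As $k$ is arbitrary, we have a contradiction.
\end{proof}

We shall use the lemma in the following form.
\begin{equation}\label{eq.move}
\parbox{0.85\textwidth}{\emph{The subgroup of $G$ that stabilizes each of
finitely many given blocks sends any other block to infinitely many blocks.}}
\end{equation}

\subsection{The superblocks}

We now let $G$ act on $\BB$, and write $x,y,z$ for blocks. We abbreviate
$A\cup\{x\}$ to $A+x$. For $Z\subseteq\BB$ and $x,y\in Z$, define
\[
x\approx_Z y\quad\Longleftrightarrow\quad
A+x\simeq A+y\ \text{ for every finite }A\subseteq Z\setminus\{x,y\}.
\]
This is an equivalence relation on $Z$. To check transitivity, let
$x\approx_Zy\approx_Zz$ be distinct and let $A\subseteq Z\setminus\{x,z\}$ be
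finite. If $y\notin A$, then $A+x\simeq A+y\simeq A+z$. Otherwise write
$A=A'+y$ with $y\notin A'$; then $A'+y+x\simeq A'+z+x\simeq A'+z+y$.

An element $g\in G$ carries $\approx_Z$ to $\approx_{gZ}$. Blocks that are
inequivalent in $Z$ remain so in any larger set.

\begin{definition}
The \textbf{superblocks} of $G$ are the classes of $\approx_\BB$.
\end{definition}

\begin{proposition}\label{prop.finite}
There are finitely many superblocks, and each of them is infinite.
\end{proposition}

\begin{proof}
Let $\Phi_G(n)=O(n^d)$, and let $m$ bound the size of the blocks. Suppose that
$x_1,\dots,x_k$ lie in distinct superblocks; we show that $k\le d$. Each
inequivalence has a finite witness $A$. So we can extend our list to distinct
blocks $x_1,\dots,x_w$ such that $x_1,\dots,x_k$ are pairwise inequivalent in
$W=\{x_1,\dots,x_w\}$.

We first construct disjoint infinite sets $I_1,\dots,I_w\subseteq\BB$ such that
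every tuple in $I_1\times\dots\times I_w$ is in the orbit of $(x_1,\dots,x_w)$.
Start from $I_i=\{x_i\}$ and enlarge the sets cyclically, one block at a time.
To enlarge $I_i$, use \eqref{eq.move} to find $g\in G$ that sends $x_i$ to a new
block and stabilizes every other block chosen so far. Add $gx_i$ to $I_i$. The
new tuples are images of old ones under $g$, so the property is preserved.

Fix $N$, color finite sets of blocks by their orbits, and take
$J_i\subseteq I_i$ as in Lemma~\ref{lem.ramsey}. Given
$n_1,\dots,n_k\in\{1,\dots,N\}$, form a set $X$ with $n_i$ members of $J_i$ for
$i\le k$ and one member of $J_i$ for $i>k$. By the choice of the $J_i$, each
$X\cap J_i$ lies within one class of $\approx_X$. These classes are distinct for
$i=1,\dots,k$, because a transversal of the sets $X\cap J_i$ is an image of
$(x_1,\dots,x_w)$.

Thus $\approx_X$ has at most $w$ classes, and for each $i\le k$ one of them has
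size between $n_i$ and $n_i+w-k$. The class sizes depend only on the orbit of
$X$, so this orbit leaves at most $w^2$ possibilities for each $n_i$. The union
of the blocks in $X$ has at most $mwN$ points. Therefore
\[
N^k\le w^{2k}\,\Phi_G(mwN)\qquad\text{for all }N,
\]
and $k\le d$.

The union of the finite superblocks is now a finite $G$-invariant set of blocks.
It is empty by \eqref{eq.move}.
\end{proof}

\begin{remark}
If $G$ is primitive, then the kernel is empty, the blocks are singletons, and
there is just one superblock. Replacing points one at a time, we see that $G$
is highly homogeneous. This is the case of Macpherson's theorem
\cite{MacOrbits} that is used in \cite{FT}.
\end{remark}

\section{The action on a single superblock}\label{s.single}

In this section $G$ is closed and $P$-oligomorphic. We fix a superblock $C$ and
denote by $E_C$ the union of its blocks. The aim is to find a subgroup $K_C$ of
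$G$ that acts as a basic group on $E_C$ and as the identity elsewhere.

\subsection{Fixing the other superblocks}

Call a finite set $Y\subseteq E\setminus E_C$ \textbf{admissible} if it is the
union of the kernel and some blocks, among which is at least one from each
superblock other than $C$. Every finite subset of $E\setminus E_C$ lies in an
admissible set. For admissible $Y$, the group $G_Y$ stabilizes the other
superblocks, and hence $C$. Let $M_Y$ be the closure in $\Sym(C)$ of the group
that it induces.

\begin{lemma}\label{lem.homogeneous}
Each $M_Y$ is highly homogeneous, and one of these groups is contained in all
the others.
\end{lemma}

\begin{proof}
Fix $n$. The group $G_Y$ has finitely many orbits on the $n$-subsets of $C$. By
Ramsey's theorem, some infinite $I\subseteq C$ has all its $n$-subsets in one
$G_Y$-orbit.

Let $\overline Y$ be the set of blocks contained in $Y$. Take any finite
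$Z\subseteq C$ with $|Z|>|\overline Y|$, and $Z'\subseteq I$ of the same size.
Replacing one block at a time, we obtain $g\in G$ with
$g(Z'\cup\overline Y)=Z\cup\overline Y$. In each of these two sets, $C$ is the
only superblock with more than $|\overline Y|$ members. Hence $gC=C$, so that
$gZ'=Z$ and $gY=Y$. In particular $g$ normalizes $G_Y$, and so the $n$-subsets
of $Z$ lie in one $G_Y$-orbit. Any two $n$-subsets of $C$ are contained in such
a $Z$. This proves the first claim.

If $M_{Y'}\le M_Y$ are isomorphic, they have the same finite number of orbits on
$n$-tuples for each $n$. They then have the same orbits, and being closed they
are equal. By Theorem~\ref{thm.cameron}, a strictly decreasing chain of groups
$M_Y$ has therefore at most five terms. Choose $M_{Y_0}$ minimal. For every
admissible $Y$, we get $M_{Y_0}=M_{Y_0\cup Y}\le M_Y$.
\end{proof}

We denote this smallest group by $M_C=M_{Y_0}$.

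\subsection{The ordered case}

\begin{proposition}\label{prop.ordered}
Suppose that $M_C\neq\Sym(C)$. Then the blocks of $C$ are singletons, and every
element of $M_C$, extended by the identity outside $E_C$, belongs to $G$.
\end{proposition}

\begin{proof}
The blocks of $C$ all have the same size, since $M_C$ is transitive. Suppose
that it is at least $2$, and fix $n$ blocks of $C$. For each word in
$\{1,2\}^n$, form a set by taking the indicated number of points from each
block. If two of these sets lie in the same $G_{Y_0}$-orbit, their words differ
by one of the at most $2n$ permutations that $M_C$ induces on the $n$ blocks.
So $\Phi_{G_{Y_0}}(2n)\ge 2^n/(2n)$, contrary to Lemma~\ref{lem.stab}.

Now let $\mu\in M_C$. For every admissible $Y$ we have $\mu\in M_Y$, so on any
finite subset of $E_C$ it agrees with an element of $G_Y$. The extension of
$\mu$ by the identity is thus a limit of elements of $G$.
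\end{proof}

In this case we let $K_C\le G$ be the smallest closed subgroup of finite index
of $M_C$, extended by the identity. By Theorem~\ref{thm.cameron} and
Lemma~\ref{lem.basic}, it exists and acts on $E_C$ as $\Aut(\QQ)$ or $\Cyc(\QQ)$.

\subsection{The symmetric case}\label{ss.symmetric}

Suppose now that $M_C=\Sym(C)$. Let $L_C$ be the group of the elements of $G$
whose support is finite and contained in $E_C$. Let $K_C\le G$ be its closure.

\begin{lemma}\label{lem.local}
\leavevmode
\begin{enumerate}
\item For distinct $B,B'\in C$, some element of $G$ exchanges $B$ and $B'$ and
fixes all other points.
\item If $g\in L_C$ stabilizes $B\in C$, then $G$ contains the permutation $g_B$
that equals $g$ on $B$ and the identity elsewhere.
\end{enumerate}
\end{lemma}

\begin{proof}
We claim that, for finite $A\subseteq E$, every bijection between finite sets of
blocks of $C$ that miss $A$ is induced by an element of $G_A$. We may assume that
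$A=Y\cup B_1\cup\dots\cup B_r$, with $Y$ admissible and $B_i\in C$. As
$M_Y=\Sym(C)$, the elements of $G_Y$ that stabilize each $B_i$ induce a dense
subgroup of $\Sym(C\setminus\{B_1,\dots,B_r\})$. The group $G_A$ has finite index
among them. By Lemma~\ref{lem.basic} it also induces a dense subgroup, as
claimed.

(1) Exhaust $E\setminus(B\cup B')$ by an increasing sequence of finite sets
$A_n$, and choose $t_n\in G_{A_n}$ exchanging $B$ and $B'$. Infinitely many $t_n$
have the same restriction to $B\cup B'$. They converge to the required element.

(2) Let $A\supseteq B$ be finite. By the claim, some $h\in G_B$ sends all the
other blocks that meet the support of $g$ to blocks that miss $A$. Then
$hgh^{-1}$ agrees with $g_B$ on $A$. So $g_B$ is a limit of elements of $G$.
\end{proof}

\begin{proposition}\label{prop.symmetric}
The group $K_C$ acts on $E_C$ as $H\wr\sg_\infty$, for some finite $H$.
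\end{proposition}

\begin{proof}
Index the blocks of $C$ as $(B_q)_{q\in\QQ}$. Let $H\le\Sym(B_0)$ be the group of
the elements of $G$ with support in $B_0$. For $q\neq0$, let $t$ exchange $B_0$
and $B_q$ as in Lemma~\ref{lem.local}(1), and put
\[
s_q=t\,\bigl((t^2)_{B_q}\bigr)^{-1}.
\]
This element is in $G$ by Lemma~\ref{lem.local}(2). It equals $t$ on $B_0$ and
$t^{-1}$ on $B_q$, so it is an involution.

Identify $B_0\times\QQ$ with $E_C$ by $(b,q)\mapsto s_q(b)$, where $s_0$ is the
identity. Then $s_q$ exchanges $(b,0)$ with $(b,q)$ for each $b$, and fixes all
other points. So $H$ and the $s_q$ generate the group of all finitely supported
elements of $H\wr\sg_\infty$, and this group lies in $L_C$.

Conversely, let $g\in L_C$. After multiplying it by a product of the $s_q$, we
may assume that it stabilizes every block. It is then the product of finitely
many $g_{B_q}$, and $s_q\,g_{B_q}\,s_q\in H$ by Lemma~\ref{lem.local}(2). So $L_C$
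is exactly the finitely supported part of $H\wr\sg_\infty$, which is dense.
\end{proof}

In both cases $K_C$ was defined from $G$ and $C$ without any choice. Hence
$gK_Cg^{-1}=K_{gC}$ for all $g\in G$, and we have proved the following.

\begin{corollary}\label{cor.normal}
The direct product $\prod_CK_C$ over all superblocks is a normal subgroup of $G$.
It fixes the kernel pointwise, and each $K_C$ acts on $E_C$ as a basic group.
\end{corollary}

\section{Classification of closed $P$-oligomorphic groups}
\label{s.classification}

It remains to find the groups that contain a given product of basic groups as a
normal subgroup. We introduce the finite data, compute the normalizer of such a
product, and read off the classification.

\subsection{Finite permutation groups with decorated blocks}

\begin{definition}
A \textbf{decorated block system} $\Sigma$ is a finite set
$U=U_0\sqcup U_1\sqcup\dots\sqcup U_k$, with $k\ge1$ and only $U_0$ allowed to be
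empty, together with the following data for each $j\ge1$:
\begin{itemize}
\item a \textbf{type} $M_j\in\{\sg_\infty,\Aut(\QQ),\Cyc(\QQ)\}$;
\item a group $H_j\le\Sym(U_j)$.
\end{itemize}
If $M_j\ne\sg_\infty$, we require that $|U_j|=2$ and that $H_j$ be trivial. An
isomorphism $\Sigma\to\Sigma'$ is a bijection $U\to U'$ that maps $U_0$ onto
$U'_0$, and each other $U_j$ onto some $U'_i$ of the same type, conjugating $H_j$
onto $H'_i$. The product $H=\prod_jH_j$ is a normal subgroup of $\Aut(\Sigma)$.

A \textbf{finite permutation group with decorated blocks} is a pair
$\Delta=(\Sigma,F)$ with $H\le F\le\Aut(\Sigma)$. Two pairs are isomorphic if
some isomorphism $\Sigma\to\Sigma'$ conjugates $F$ onto $F'$.
\end{definition}

From $\Sigma$ we build a set $E(\Sigma)=U_0\sqcup E_1\sqcup\dots\sqcup E_k$ and a
group $K(\Sigma)=\prod_jK_j$ that fixes $U_0$ pointwise.
\begin{itemize}
\item If $M_j=\sg_\infty$, then $E_j=U_j\times\QQ$ and $K_j=H_j\wr\sg_\infty$.
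\item Otherwise $U_j=\{u,v\}$, and $E_j$ is $U_j\times\QQ$ with $(u,q)$
identified with $(v,-q)$. Thus $E_j$ is a copy of $\QQ$, and $u,v$ are its two
orientations. We take $K_j=M_j$, which is the same group in either orientation.
\end{itemize}
An isomorphism $f\colon\Sigma\to\Sigma'$ acts \textbf{diagonally}, by $f$ on $U_0$
and by $(u,q)\mapsto(f(u),q)$ elsewhere. This bijection $E(\Sigma)\to E(\Sigma')$
determines $f$ and conjugates $K(\Sigma)$ onto $K(\Sigma')$; we call it $f$ as
well. Since reflections lie in neither $\Aut(\QQ)$ nor $\Cyc(\QQ)$, we have
\begin{equation}\label{eq.intersection}
K(\Sigma)\cap\Aut(\Sigma)=H.
\end{equation}

\begin{definition}
For $\Delta=(\Sigma,F)$, let $\Group(\Delta)$ be the permutation group
$K(\Sigma)\,F$ of $E(\Sigma)$.
\end{definition}

\begin{example}
Let $U_0=\emptyset$, and take two blocks of type $\Aut(\QQ)$. If $F$ is trivial,
we get $\Aut(\QQ)\times\Aut(\QQ)$. If $F$ is generated by the simultaneous swap
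within both blocks, we add the simultaneous reflection of the two lines. If $F$
is generated by the two separate swaps, the lines are reflected independently.
\end{example}

\begin{remark}
These are the extended decorated blocks of \cite{FT}, up to one convention.
There, a block of type $\Aut(\QQ)$ or $\Cyc(\QQ)$ has two points only if $F$ can
swap them, and it is then labeled by the extension of its type by the
reflection. Otherwise it has one point. In the latter case the union of the
$F$-orbit of our block consists of two copies of that orbit of blocks, so
shrinking each of them to a point loses nothing.
\end{remark}

\subsection{Isomorphisms are essentially diagonal}

The kernel of $K=K(\Sigma)$ is $U_0$. Its blocks, in the sense of
Section~\ref{s.blocks}, are the sets $U_j\times\{q\}$ for $M_j=\sg_\infty$ and
the singletons of the other $E_j$. Let $\mathcal X$ be the finite set of the
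$K$-orbits of nonempty subsets of blocks. From the definition of the $K_j$ we
see the following.
\begin{equation}\label{eq.orbits}
\parbox{0.85\textwidth}{\emph{The $K$-orbits of finite sets $Z$ are classified
by $Z\cap U_0$ together with the multiset of the orbits, in $\mathcal X$, of the
nonempty intersections of $Z$ with blocks. Every subset of $U_0$ occurs with
every finite multiset.}}
\end{equation}
In particular $\Phi_K(n)\le2^{|U_0|}(n+1)^{|\mathcal X|}$, and $K$ is
$P$-oligomorphic.

\begin{lemma}\label{lem.rigid}
Let $\psi\colon E(\Sigma)\to E(\Sigma')$ be a bijection that conjugates
$K(\Sigma)$ onto $K(\Sigma')$. Then $\psi=\kappa f$ for some $\kappa\in K(\Sigma')$
and some isomorphism $f\colon\Sigma\to\Sigma'$.
\end{lemma}

\begin{proof}
The map $\psi$ respects kernels, blocks and orbits of blocks. After renumbering,
it thus maps $U_0$ onto $U'_0$ and each $E_j$ onto $E'_j$. The group induced on
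the blocks of $E_j$ is $M_j$. The three types have $1$, $6$ and $2$ orbits on
triples of distinct points, so $M_j=M'_j$. We treat each $j$ separately, and may
compose $\psi$ with elements of $K'_j$.

Let $M_j\ne\sg_\infty$. In orientations $u\in U_j$ and $u'\in U'_j$, the map
$\psi$ is a permutation of $\QQ$ that normalizes $M_j$. It permutes the two
orbits of $\Aut(\QQ)$ on pairs of distinct points, or the two orbits of
$\Cyc(\QQ)$ on triples of distinct points. So it preserves or reverses the
linear or circular order. For one of the two choices of $u'$ it therefore lies
in $M_j$, and we put $f(u)=u'$.

Let $M_j=\sg_\infty$. Composing with an element of $K'_j$, we may assume that
$\psi(u,q)=(f_q(u),q)$ for bijections $f_q\colon U_j\to U'_j$. Conjugating the
elements of $K_j$ with support in $U_j\times\{0\}$ gives $f_0H_jf_0^{-1}=H'_j$.
Conjugating the swap $(u,0)\leftrightarrow(u,q)$ gives $f_qf_0^{-1}\in H'_j$. So
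$\psi$ is the diagonal action of $f_0$, followed by the element
$(u',q)\mapsto(f_qf_0^{-1}(u'),q)$ of $K'_j$.
\end{proof}

\subsection{The classification}

\begin{theorem}[Falque and Thi\'ery]\label{thm.classification}
The map $\Delta\mapsto\Group(\Delta)$ induces a bijection from the isomorphism
classes of finite permutation groups with decorated blocks to the isomorphism
classes of closed $P$-oligomorphic groups of a denumerable set.

For $\Delta=(\Sigma,F)$ and $G=\Group(\Delta)$, the group $K(\Sigma)$ is the
smallest closed subgroup of finite index of $G$, and $F$ is the group of the
diagonal elements of $G$. The quotient $G/K(\Sigma)$ is $F/H$.
\end{theorem}

\begin{proof}
Let $G=\Group(\Delta)$ and $K=K(\Sigma)$. Since $G$ is a finite union of cosets of
the closed $P$-oligomorphic group $K$, it is closed and $P$-oligomorphic. By
Lemma~\ref{lem.basic}, a closed subgroup of finite index of $G$ contains each
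$K_j$, and hence $K$. From \eqref{eq.intersection} and $H\le F$ we get
$G\cap\Aut(\Sigma)=F$ and $G/K\cong F/H$. Isomorphic pairs clearly give
isomorphic groups.

\emph{Surjectivity.} Let $G$ be closed and $P$-oligomorphic. By
Corollary~\ref{cor.normal}, we may identify $E$ with some $E(\Sigma)$ in such a
way that $K(\Sigma)$ is a normal subgroup of $G$. By Lemma~\ref{lem.rigid}, each
$g\in G$ equals $\kappa f$ with $\kappa\in K(\Sigma)$ and $f\in\Aut(\Sigma)$, and
then $f\in G$. So $G=\Group(\Sigma,F)$ for $F=G\cap\Aut(\Sigma)$, which contains
$H$.

\emph{Injectivity.} Let $\psi$ conjugate $\Group(\Delta)$ onto $\Group(\Delta')$.
It matches their smallest closed subgroups of finite index, so $\psi=\kappa f$ as
in Lemma~\ref{lem.rigid}. As $\kappa\in\Group(\Delta')$, the isomorphism $f$ also
conjugates $\Group(\Delta)$ onto $\Group(\Delta')$. It matches their diagonal
elements, so $fFf^{-1}=F'$.
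\end{proof}

\section{The orbit algebra and the Cohen-Macaulay property}\label{s.algebra}

Let $G$ be any $P$-oligomorphic group. Passing to its closure, we may assume
that $G=KF$ as in Theorem~\ref{thm.classification}, with $K=K(\Sigma)$. We view
the members of $\mathcal X$ as variables, each having as degree the size of the
sets in that orbit. There is one variable for each $H_j$-orbit of nonempty
subsets of $U_j$ when $M_j=\sg_\infty$, and one variable of degree $1$ for each
other $j\ge1$. Let $\mathcal Y$ consist of one variable of degree $1$ for each
point of $U_0$. The group $F$ permutes $\mathcal X$ and $\mathcal Y$, preserving
degrees.

\begin{theorem}[Falque and Thi\'ery]\label{thm.algebra}
Let $\mathcal I$ be the ideal of $\QQ[\mathcal X\sqcup\mathcal Y]$ generated by the
$y^2$ for $y\in\mathcal Y$. The graded algebra $\alg G$ is isomorphic to the
quotient of the invariant ring $\QQ[\mathcal X\sqcup\mathcal Y]^F$ by its
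intersection with $\mathcal I$.
\end{theorem}

\begin{proof}
Put $R=\QQ[\mathcal X\sqcup\mathcal Y]/\mathcal I$. Send each variable of
$\mathcal X$ to its orbit sum, and each variable of $\mathcal Y$ to its singleton,
whose square is zero. This defines a graded $F$-equivariant morphism
$R\to\alg K$.

By \eqref{eq.orbits}, the nonzero monomials of $R$ index the $K$-orbits of finite
sets. Expand the image of a monomial with $\ell$ factors from $\mathcal X$. The
terms in which these factors occupy distinct blocks give a positive multiple of
the corresponding orbit sum. All other terms meet fewer than $\ell$ blocks. So
the morphism is triangular in each degree, hence bijective.

Since $G=KF$, we get $\alg G=\alg K^F\cong R^F$. Averaging over $F$ shows that
$\QQ[\mathcal X\sqcup\mathcal Y]^F$ maps onto $R^F$.
\end{proof}

\begin{corollary}\label{cor.CM}
The algebra $\alg G$ is finitely generated and Cohen-Macaulay, of Krull dimension
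$r=|\mathcal X|$. There are positive integers $d_i$ and a polynomial $P\in\NN[z]$
such that
\[
\sum_{n\ge0}\varphi_G(n)z^n=\frac{P(z)}{(1-z^{d_1})\cdots(1-z^{d_r})}.
\]
Moreover $\varphi_G(n)\sim an^{r-1}$ for some $a>0$.
\end{corollary}

\begin{proof}
Take the elementary symmetric polynomials in each $F$-orbit of variables of
$\mathcal X$. They are $r$ algebraically independent homogeneous invariants, of
degrees $d_1,\dots,d_r$ say. Let $S$ be the algebra that they generate. The ring
$R$ is free of finite rank over $\QQ[\mathcal X]$, which is free of finite rank
over $S$. Averaging over $F$ makes $R^F$ a graded direct summand of the
$S$-module $R$. So $R^F$ is a finitely generated graded projective $S$-module,
and hence is free. This proves all claims but the last, with $P$ counting a
homogeneous basis by degree.

Some variable of $\mathcal X$ has degree $1$, so some $d_i$ equals $1$. As
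$P(1)>0$, the series has a pole of order $r$ at $z=1$. Its other poles are roots
of unity, and have order less than $r$. Partial fractions now give
$\varphi_G(n)\sim an^{r-1}$, with $a=P(1)/\bigl((r-1)!\,d_1\cdots d_r\bigr)$.
\end{proof}

\begin{remark}
The introduction of \cite{FT} also calls this fraction irreducible. Beyond
$P(1)\neq0$, this cannot be required together with $P\in\NN[z]$. For the wreath
product of $\sg_\infty$ by the cyclic group of order $3$, the series is
$(1+z^3)/\bigl((1-z)(1-z^2)(1-z^3)\bigr)$, and its numerator in lowest terms is
$1-z+z^2$.
\end{remark}

\end{document}
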